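\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\bL}{\mathbf L}
\newcommand{\Sj}{\mathbf S^{\mathfrak c}_{n,d}}
\newcommand{\ro}{\mathrm{ro}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\mathsf a}
\newcommand{\kb}{\mathsf b}
\newcommand{\kd}{\mathsf d}
\newcommand{\cb}{\mathbf c}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{thrm}{Theorem}

\title[A positive multiplication formula]
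{A positive multiplication formula for Schur algebras of affine type $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a cancellation-free formula for the product of a tridiagonal canonical basis
element and an arbitrary standard basis element in the Schur algebra of affine type $C$.
It contains a positive combinatorial rule for the corresponding parabolic affine
Kazhdan--Lusztig polynomials. For arbitrary positive weights we give the transition matrix
from the tridiagonal standard basis to the canonical basis, and we show that, apart from
small ranks, positivity holds only for equal parameters.
\end{abstract}

\maketitle

\section*{Introduction}

Fan and Li~\cite{FL} computed the product $[B]*[A]$ of two standard basis elements in the
Schur algebra $\Sj$ of affine type $C$, for $B$ tridiagonal. The main result of this article
is a formula for $\{B\}*[A]$, where $\{B\}$ is the \emph{canonical} basis element. The formula
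of \cite{FL} involves factors $v^m-1$, and its coefficients have both signs. In ours every
summand is positive. No expression for $\{B\}$ is needed as input: one is obtained by taking
$A$ diagonal.

\subsection{Overview}

Following Beilinson, Lusztig and MacPherson~\cite{BLM}, one studies a Schur algebra through a
multiplication formula for its generators. In affine type $A$ the generators are indexed by
bidiagonal matrices~\cite{DF}, and for these the standard and canonical basis elements agree.
In affine type $C$ one needs tridiagonal matrices~\cite{FLLLWa}, and the two bases differ.
Formulas for $[B]*[A]$ were proved geometrically in \cite{FL} and through the Hecke algebra in
\cite{FLLLWb}. Luo and Yu~\cite{LY} extended them to three parameters.

The monomial basis of \cite{FL} is built from the elements $\{B\}$, which are specified there
only by their defining properties. In \cite[Introduction]{FL} it is suggested that, in the
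affine Grassmannian case, the multiplication formula should produce explicit
Kazhdan--Lusztig polynomials. The closest explicit results known to us are in finite type.
Chen~\cite{Ch} computed the canonical basis of the quasi-split $\imath$quantum group of rank
one. Fang and Reineke~\cite{FR} computed the local intersection cohomology of the components
of varieties of complexes, which are type $A$ analogues of our singularities; see also
\cite{FKR}.

\subsection{Main results}

The notation below is explained in Section~\ref{sec:formula}. The polynomial
$P_h(w)\in\NN[v,v^{-1}]$ counts, with a degree, the ways in which growing and shrinking
intervals can consume the letters of a word $w$.

\begin{thrm}[Theorem~\ref{thm:main}]\label{A}
Assume equal parameters, as in \cite{FL}. If $B$ is tridiagonal and $\co(B)=\ro(A)$, then
\[
\{B\}*[A]=\sum_S v^{\gamma(A,S)}\begin{bmatrix}A_S\\ S\end{bmatrix}P_{h(B)}(w_S)\,[A_S].
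\]
Each of the three scalar factors lies in $\NN[v,v^{-1}]$.
\end{thrm}

The first half of the proof works for arbitrary weights $e_0,e_{r+1}>0$ at the ends of the
Dynkin diagram. We attach to a word $w$ an explicit polynomial $\xi(w)$, see \eqref{eq:xi}.

\begin{thrm}[Theorem~\ref{thm:dual}, Corollary~\ref{cor:all}]\label{B}
For all positive weights, $[B]*[A]$ and $\{B\}*[A]$ are given by the sum in Theorem~\ref{A},
with $P_h(w)$ replaced by the coefficient in $\xi(w)$ of the monomial $x^h$ and of the dual
canonical basis element $\cb(h)$, respectively. The polynomials $\cb(h)$ are obtained from $1$
by applying explicit products of $2\times2$ matrices of difference operators.
\end{thrm}

The assertion on $[B]*[A]$ is another form of the formulas of \cite{FL,FLLLWb,LY}. The assertion
on $\{B\}*[A]$ is less direct than Theorem~\ref{A}, because reading off the coefficient of
$\cb(h)$ amounts to inverting an explicit unitriangular matrix. A positive rule, however, does
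not exist in that generality.

\begin{thrm}[Theorem~\ref{thm:sharp}]\label{C}
Let $n\ge4$ and $d\ge4$. The products $\{B\}*[A]$, $B$ tridiagonal, all have nonnegative
coefficients in the standard basis if and only if the parameters are equal.
\end{thrm}

We do not treat the stabilization algebras of \cite{FL}, nor the additional generators of the
three variants of $\Sj$ considered there.

Several of our tools have precedents. The intervals play the role of the strings of Chari and
Pressley~\cite{CP}, whose classes are cluster variables~\cite{HL}; at roots of unity they are
joined by Chebyshev polynomials~\cite{Gl}. The $2\times2$ matrices are $q$-boson Lax
matrices~\cite{BIK}, and the operator $\Omega$ below is a double-row transfer matrix in the
manner of Sklyanin~\cite{Sk}. Our shifts of the weights resemble Shigechi's rule~\cite{Sh} for
the pair $(B_N,A_{N-1})$.

\subsection{The organization}

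Section~\ref{sec:rec} sets up the algebra $\Sj$. Section~\ref{sec:mult} states the formula and
proves Theorems~\ref{A} and~\ref{B}. Section~\ref{sec:KL} derives the Kazhdan--Lusztig
polynomials and Theorem~\ref{C}.

\section{Recollections}\label{sec:rec}

This section contains known material, taken from \cite{FLLLWb,FLLLWW,LY,Lu} and adapted to our
notation.

\subsection{Words and their unfoldings}

Fix $n=2r+2$ with $r\ge0$, an integer $d\ge2$, and real numbers $e_0,e_{r+1}>0$. Put
$\ve_c=e_c-1$ for $c=0,r+1$. \emph{Equal parameters} means $e_0=e_{r+1}=1$. Let $\cA$ be the
ring of finite sums $\sum a_xv^x$ with $a_x\in\mathbb Q$, $x\in\mathbb R$, and let
$\overline{v^x}=v^{-x}$. The degree of an element is its largest exponent. We use balanced
quantum numbers:
\[
\tau=v-v^{-1},\qquad [m]=(v^m-v^{-m})/\tau,\qquad \langle x\rangle=v^x+v^{-x}.
\]

Let $G$ be the group acting on $\ZZ$ generated by $l\mapsto-l$ and $l\mapsto n-l$. The multiples
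of $r+1$ are called \emph{centers}. The representative of $Gl$ in $[0,r+1]$ is written $l^\flat$.

The \emph{unfolding} of a word $w\in\ZZ^m$, $m\ge0$, is its extension to a map $\ZZ\to\ZZ$ with
\[
w(0)=0,\quad w(m+1)=r+1,\quad w(-p)=-w(p),\quad w(p+2m+2)=w(p)+n.
\]
Positions in $(m+1)\ZZ$ are \emph{walls}. The other positions carry \emph{letters}. The group $G$
acts on positions through $p\mapsto-p$ and $p\mapsto2m+2-p$. A letter is always deleted or
inserted together with its $G$-orbit. The \emph{content} $\ct(w)\in\NN^{[0,r+1]}$ is given by
$\ct(w)_l=\#\{p\in[1,m]\mid w(p)^\flat=l\}$. A word is \emph{dominant} if its unfolding is weakly
increasing.

\subsection{Parametrization matrices}

Let $\Theta_n$ be the set of $\ZZ\times\ZZ$ matrices over $\NN$ with $a_{ij}=a_{i+n,j+n}$ and
finite row sums. Write $\ro$ and $\co$ for the vectors of row and column sums. The \emph{matrix}
of a pair $f,g\in\ZZ^m$ has as $(i,j)$ entry the number of letter positions $p\in\ZZ$ with
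$(f(p),g(p))=(i,j)$. These matrices form the set $\Xi_{n,m}$, which is denoted
${}^{\mathfrak c}\Xi_{n,m}$ in \cite{FL}. Each $C\in\Xi_{n,m}$ is the matrix of a unique pair
$(f,g)$ with $g$ dominant and $f$ weakly increasing on every fiber of the unfolded $g$. We call
this $f$ the \emph{column reading} of $C$.

The affine Weyl group $W$ acts on $\ZZ^d$ from the right. The simple reflection $t_p$, $0<p<d$,
exchanges $f(p)$ and $f(p+1)$, while $t_0$ and $t_d$ act by $f(1)\mapsto-f(1)$ and
$f(d)\mapsto n-f(d)$. The orbits of pairs are indexed by $\Xi_{n,d}$. The weight function $\bL$
takes the values $e_0,1,\dots,1,e_{r+1}$ on $t_0,\dots,t_d$.

Reflections $t\in W$ correspond to $G$-orbits of pairs of positions $p<q$ which lie in different
$G$-orbits and are not both walls. Put $\sg_t(f)=\sgn(f(q)-f(p))$. Put $e(t)=e_{c^\flat}$ if $p$
or $q$ is a wall of value $c$, and $e(t)=1$ otherwise.

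For $C=(c_{ij})\in\Xi_{n,m}$ let $h(C)=(\frac12c_{00},c_{11},\dots,c_{rr},\frac12c_{r+1,r+1})$, and set
\[
\pi(h)=\prod_{l=0}^{r+1}[h_l]!\prod_{c=0,r+1}\prod_{k=1}^{h_c}\langle\ve_c+k\rangle,
\qquad
\pi(C)=\pi(h(C))\prod_{1\le i\le n,\ i<j}[c_{ij}]!.
\]
Then $\pi(C)$ is the weighted Poincar\'e polynomial, shifted to be bar-invariant, of the
stabilizer of a pair with matrix $C$.

A tridiagonal $B\in\Xi_{n,d}$ is determined by $\ro(B)$, $\co(B)$ and $h(B)$. For
$k\in\NN^{[0,r]}$ put $\hat k_l=k_{l-1}+k_l$, where $k_{-1}=k_{r+1}=0$. If
$k_l\le\min(b_{l,l+1},b_{l+1,l})$ for all $l$, let $B(k)$ be the tridiagonal matrix with entries
$b_{l,l+1}-k_l$ and $b_{l+1,l}-k_l$ for $0\le l\le r$, and with $h(B(k))=h(B)+\hat k$. We write
$g\preceq h$ if $h-g=\hat k$ for some $k$, and $g\le h$ for the componentwise order.

\subsection{The algebra $\Sj$}

The Hecke algebra $\mathbf H$ of $(W,\bL)$ acts on the free $\cA$-module $\mathbf T$ with basis
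$\mathbf m_f$, $f\in\ZZ^d$. For simple $t$, with $\tau_t=v^{e(t)}-v^{-e(t)}$,
\[
\mathbf m_fH_t=\mathbf m_{ft},\quad v^{e(t)}\mathbf m_f,\quad \mathbf m_{ft}+\tau_t\mathbf m_f
\qquad\text{for }\sg_t(f)=1,\ 0,\ -1\text{ respectively}.
\]
This is the sum of the permutation modules, and $\Sj=\mathrm{End}_{\mathbf H}(\mathbf T)$, with
product $*$. For $X\in\Sj$ write $X\mathbf m_g=\sum_fX(f,g)\mathbf m_f$. Put
\[
\nu(f,g)=\sum_{\sg_t(f)=0,\ \sg_t(g)=-1}e(t)\ -\sum_{\sg_t(f)=1,\ \sg_t(g)=0}e(t).
\]
The \emph{standard basis} element $[C]$ is determined by the following rule: for $g$ dominant,
$[C](f,g)$ is $v^{\nu(f,g)}$ if $(f,g)$ has matrix $C$, and is $0$ otherwise. The bar involution
of $\mathbf H$ induces one on $\mathbf T$ fixing $\mathbf m_g$ for dominant $g$, and hence one on
$\Sj$. The \emph{canonical basis} element $\{C\}$ is the unique bar-invariant element such that
all coefficients of $\{C\}-[C]$ have negative degree. For equal parameters these are the
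convolution algebra and the two bases used in \cite{FL}; see \cite{FLLLWb}.

\section{Multiplication formula for tridiagonal canonical basis elements}\label{sec:mult}

We first state the formula. Its proof occupies the rest of the section.

\subsection{The formula}\label{sec:formula}

For $A\in\Xi_{n,d}$ and $S\in\Theta_n$ define matrices $S'$, $U$ and $A_S$ by
\[
s'_{ij}=s_{-i,-j},\qquad u_{ij}=a_{ij}-s_{i-1,j}-s'_{i+1,j},\qquad A_S=U+S+S'.
\]
Suppose that $U$ has nonnegative entries. Let $w_S$ be its column reading, and put
\[
\begin{bmatrix}A_S\\ S\end{bmatrix}=\frac{\pi(A_S)}{\pi(U)\prod_{1\le i\le n,\,j\in\ZZ}[s_{ij}]!}.
\]
This is a product of quantum multinomial coefficients and factors $\langle\ve_c+k\rangle$. Put also
\begin{align*}
\gamma(A,S)={}&\sum_{1\le i\le n,\ j<l}\Big((s_{ij}-s_{i-1,j})u_{il}
 +\tfrac12\big(s_{ij}s'_{il}-s_{i-1,j}s'_{i+1,l}\big)\Big)\\
&+\tfrac12\sum_{1\le i\le n,\ j\in\ZZ}s_{ij}s'_{i+1,j}
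 +\sum_{c=0,r+1}\big(e_c-\tfrac12\big)\sum_{j<c}(s_{cj}-s_{c-1,j}).
\end{align*}

At a gap between two positions of an unfolded word, the \emph{balance} $\sigma_l$ is the number
of letters $l$ on the left minus the number on the right. If $l$ is a center, the wall of value
$l$ counts as $e_{l^\flat}$ letters.

An \emph{arc} is a pair of integers $(i,j)$ with $i<j$. It stands for the string of letters
$i+1,\dots,j-1$, whose content is written $\ct(i,j)$. When an arc is placed in a gap, its
$G$-images are placed in the images of that gap; the reflection in a center $c$ sends $(i,j)$ to
$(2c-j,2c-i)$. The letters of these images count towards balances.

\begin{Def}\label{def:hist}
A \emph{history} of a word $w$ is a run of the following procedure, which is repeated until the
word is empty.
\begin{enumerate}
\item Replace the first letter $l$ of the word by the arc $(l-1,l+1)$.
\item Let $(i,j)$ be the arc and $u$ the rest of the word. If $j=i+1$, or if the unfolding of $u$
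has no letter $i$ or $j$, go to (3). Otherwise take the nearest letter $l\in\{i,j\}$ of $u$ to the
right of the arc or, if there is none, the nearest one to the left. Delete this letter and move
the arc to its place. Choose whether to change the end $l$ of the arc into $l+1$ or into $l-1$,
and repeat (2).

If the arc grows, this step has degree $0$. If it shrinks, with its end moving between $k$ and
$k+1$, the step has degree $\sigma_{k+1}-\sigma_k\mp1$, computed at the new arc. The sign is $-$
if the letter was a $j$ on the right or an $i$ on the left, and is $+$ otherwise.
\item Erase the arc $(i,j)$ and record $\ct(i,j)$. If $m=\lfloor(j-i-1)/n\rfloor$ is positive and
$n\nmid j-i$, one may choose to record $\ct(j-2mn,i)$ instead; this choice has degree $-1$.
\end{enumerate}
The content of a history is the sum of the recorded vectors, and its degree is the sum of the
degrees. Put $P_h(w)=\sum v^{\deg}$, summed over the histories of $w$ with content $h$.
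\end{Def}

\begin{thm}\label{thm:main}
Assume equal parameters. Let $A,B\in\Xi_{n,d}$, with $B$ tridiagonal and $\co(B)=\ro(A)$. Then
\begin{equation}\label{eq:main}
\{B\}*[A]=\sum_S v^{\gamma(A,S)}\begin{bmatrix}A_S\\ S\end{bmatrix}P_{h(B)}(w_S)\,[A_S],
\end{equation}
summed over the $S\in\Theta_n$ for which $U$ has nonnegative entries and $\ro(A_S)=\ro(B)$.
\end{thm}

\begin{rem}
Let $n=2$ and $w=(0,1)$. The arc $(-1,1)$ meets the letter $1$. It either shrinks, in degree
$-3$, or grows to $(-1,2)$, after which (3) offers two choices. So $P_{(1,1)}(w)=1$ and
$P_{(0,0)}(w)=v^{-1}+v^{-3}$. In the same way $P_{(0,0)}(1,0)=2v^{-1}$. For $w=(0,0,1,1)$ one finds
\[
P_{(1,1)}(w)=v^{-1}+v^{-3}+v^{-5}+v^{-7},\qquad P_{(0,0)}(w)=2v^{-4}+v^{-6}+v^{-8}+v^{-10}.
\]
\end{rem}

In Sections~\ref{sec:I}--\ref{sec:III} the weights are arbitrary.

\subsection{Toward a proof I: reduction to words}\label{sec:I}

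Let $\cD=\cA[x_0,\dots,x_{r+1}]$. An \emph{inversion} of a word $w$ is a pair of letter positions
$p<p'$ of its unfolding with $w(p)=w(p')+1$. A \emph{pairing} is a $G$-stable set $M$ of disjoint
inversions. Delete the orbits of $M$ one at a time, in order of increasing $p'-p$. An orbit
represented by $p<p'$, with letters $l+1,l$, contributes the factor
$\tau v^{\sigma_{l+1}(p)-\sigma_l(p')}$. Here the balances are taken at the places of $p$ and $p'$
just after their deletion. Let $\mathrm{wt}(M)$ be the product of these factors, and put
\begin{equation}\label{eq:xi}
\xi(w)=\sum_M\mathrm{wt}(M)\,x^{\ct(w\smallsetminus M)}\in\cD.
\end{equation}
Sums over disjoint transpositions of this kind also underlie \cite{FLLLWb,LY}.

\begin{lem}\label{lem:xi}
The function $\xi$ is well defined and is characterized by the following properties.
\begin{enumerate}
\item[(a)] $\xi(w)=x^{\ct(w)}$ if $w$ is dominant.
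\item[(b)] $\xi(w)$, $w\in\ZZ^m$, is unchanged by $w(1)\mapsto-w(1)$, by $w(m)\mapsto n-w(m)$, and by
exchanging adjacent letters which differ by at least $2$.
\item[(c)] $\xi(u,l+1,l,u')=\xi(u,l,l+1,u')+\tau v^{\sigma_{l+1}-\sigma_l}\xi(u,u')$, with the
balances taken between $u$ and $u'$ in the word $(u,u')$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider inversions $p<p'$ and $q<q'$ in different orbits of $M$, with letters $l+1,l$ and
$k+1,k$. If the first is deleted earlier, the second adds to its exponent
\[
\sgn(p-q'),\qquad \sgn(q-p'),\qquad \sgn(p-q)-\sgn(p'-q')
\]
for $k=l+1,\ l-1,\ l$ respectively, and $0$ otherwise. This is symmetric in the two inversions,
unless $k=l$ and one is nested in the other. Hence every order of deletion in which such inner
inversions come first gives the same weight. In particular $\mathrm{wt}(M)$ depends only on the
relative order of the letters and walls of equal value.

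The moves in (b) preserve this order and the set of inversions. The same holds for the exchange
in (c), except for the displayed inversion. The pairings containing that inversion give the last
term of (c), since it may be deleted first. Part (a) is clear. Finally, the moves in (b) and (c)
make any word dominant.
\end{proof}

Fix row and column sums, and let $\mathcal T\subset\Sj$ be the span of the tridiagonal $[B]$ with
these sums. For $X\in\mathcal T$ and $\phi\in\cD$ define $(X,\phi)$ bilinearly by
$([B],x^h)=\delta_{h,h(B)}$.

\begin{lem}\label{lem:coef}
Let $X\in\mathcal T$, and let the matrix of $(f,g)$ have the given row and column sums. Then
$X(f,g)=0$ unless $\|f-g\|:=\max_p|f(p)-g(p)|\le1$. In that case
$X(f,g)=v^{\nu(f,g)}(X,\xi(w))$, where $w$ is the subword of $f$ on the positions with $f(p)=g(p)$.
\end{lem}

\begin{proof}
We use induction on the number of $t$ with $\sg_t(g)=-1$. For dominant $g$ this is the definition
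of the standard basis. Otherwise choose a simple $t$ with $\sg_t(g)=-1$. Since $X$ commutes with
$H_t$,
\[
X(f,g)=X(ft,gt),\quad v^{e(t)}X(ft,gt),\quad X(ft,gt)+\tau_tX(f,gt)
\]
for $\sg_t(f)=1,0,-1$ respectively. The difference $\nu(f,g)-\nu(ft,gt)$ is $e(t)$ in the second
case and $0$ in the others. In the third case $\|f-gt\|\ge\|f-g\|$, which proves the vanishing.
Moreover, in that case $\|f-gt\|\le1$ forces $t=t_p$ with $0<p<d$, and forces both $f$ and $g$ to
have letters $l+1,l$ at $p,p+1$. Outside this situation the words of $(f,g)$ and $(ft,gt)$ are
equal or differ by a move (b), and we are done.

In the remaining situation we compute $\nu(f,gt)-\nu(f,g)$. Take a letter or wall $q>p+1$ outside
the orbits of $p$ and $p+1$. By the definition of $\nu$, the pairs $(p,q)$ and $(p+1,q)$ together
contribute their common weight times
\[
1\ \text{ if }f(q)=g(q)=l,\qquad -1\ \text{ if }f(q)=g(q)=l+1,\qquad 0\ \text{ otherwise}.
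\]
For $q<p$ the signs are reversed. Pairs joining the orbits of $p$ and $p+1$ contribute nothing,
because their values have different parities. The total is $\sigma_{l+1}-\sigma_l$, and (c)
completes the proof.
\end{proof}

\begin{prop}\label{prop:mult}
Let $X\in\mathcal T$ have the row and column sums of $B$. Then $X*[A]$ is the right-hand side of
\eqref{eq:main} with $P_{h(B)}(w_S)$ replaced by $(X,\xi(w_S))$.
\end{prop}

\begin{proof}
Let $\ro(C)=\ro(B)$, and let $(f,g)$ be the pair defining the column reading of $C$. By
Lemma~\ref{lem:coef}, the coefficient of $[C]$ in $X*[A]$ is
\[
\sum_{f'}v^{\nu(f,f')+\nu(f',g)-\nu(f,g)}(X,\xi(w)).
\]
Here $(f',g)$ has matrix $A$, $\|f-f'\|\le1$, and $w$ is the word of $(f,f')$. Call a position
rising, steady or falling if $f'-f$ is $1$, $0$ or $-1$ there. Let $s_{ij}$ count the rising
positions with $(f,g)=(i,j)$. The falling and steady letters are then counted by $S'$ and $U$. So
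$C=A_S$ and $w=w_S$. The $f'$ with a given $S$ form one orbit of the stabilizer of $(f,g)$.

We evaluate the exponent one reflection at a time, using $\sg_t(g)\ge0$, and $\sg_t(f)\ge0$ when
$\sg_t(g)=0$. A reflection fixing $f$ and $g$ contributes $-e(t)\sg_t(f')$. Summed over the orbit,
these give the quotient of the two Poincar\'e polynomials, which is
$\left[\begin{smallmatrix}A_S\\ S\end{smallmatrix}\right]$. Any other reflection contributes only
if $(\sg_t(f),\sg_t(f'),\sg_t(g))$ is
\[
(0,-1,1),\qquad(1,0,1),\qquad(1,-1,0),
\]
and it then contributes $e(t)$, $-e(t)$, $e(t)$ respectively.

Pairs (rising, steady), with their mirror images (steady, falling), give the terms of
$\gamma(A,S)$ containing $u_{il}$. Pairs (rising, falling) give the three quadratic terms with
coefficient $\pm\frac12$. The first two of these also count, with $\pm\frac12$, a position paired
with its own mirror image in a wall of value $c$. The correct contribution there is $\pm e_c$,
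from the pair formed with that wall. This accounts for the last sum in $\gamma(A,S)$.
\end{proof}

\subsection{Toward a proof II: the bar operator}

Define operators on $\cD$ by $N_lx^h=h_lx^h$ and $\partial_lx^h=[h_l]x^h/x_l$, and put
\[
\Gamma x^h=\prod_{c=0,r+1}\prod_{k=1}^{h_c}\langle\ve_c+k\rangle\;x^h,\qquad
E(z)=\sum_{k\ge0}E_kz^k,\quad E_k=\frac{v^{k(k-1)/2}\tau^k}{[k]!}.
\]
Comparing coefficients gives
\begin{equation}\label{eq:E}
E(z)=(1-v\tau^2z)E(v^2z).
\end{equation}
For any real $\ve=(\ve_0,\ve_{r+1})$ define antilinear maps, over the fraction field of $\cA$, by
\[
\psi^\circ(\phi)=\prod_{l=0}^rE(\partial_l\partial_{l+1})\,\overline\phi,\qquad
\psi_\ve=\Gamma^{-1}\psi^\circ\Gamma,
\]
where the bar fixes each $x^h$.

\begin{lem}\label{lem:bar}
For tridiagonal $B$ and $h=h(B)$ we have
\begin{equation}\label{eq:bar}
\overline{[B]}=\sum_k\frac{\pi(h+\hat k)}{\pi(h)}\prod_{l=0}^r\overline{E_{k_l}}\ [B(k)].
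\end{equation}
Consequently $\{B\}\in\mathcal T$, and $(X,\psi_\ve\phi)=\overline{(\overline X,\phi)}$ for
$X\in\mathcal T$ and $\phi$ in the span of the $x^{h(B')}$, $[B']\in\mathcal T$.
\end{lem}

\begin{proof}
Let $w_C^\pm$ be the longest and shortest elements of the double coset $W_\lambda w_C^-W_\mu$
indexed by $C$. Evaluation at a dominant vector identifies $[C]$, compatibly with the bar, with
$H_C=\sum_wv^{\bL(w)-\bL(w_C^+)}H_w$, summed over the double coset. Let $C_\lambda,C_\mu$ be the
analogous bar-invariant sums over $W_\lambda,W_\mu$. For $w$ in the double coset one has
\[
C_\lambda H_wC_\mu=v^{\bL(w)-\bL(w_C^-)}\pi(C)H_C.
\]

Put $a_l=b_{l,l+1}$ and $a'_l=b_{l+1,l}$. Cut $[1,d]$ into consecutive blocks of sizes
$h_0,\,a_0+a'_0,\,h_1,\,a_1+a'_1,\dots,h_{r+1}$. Then $w_B^-$ lies in
$\prod_l\mathfrak S_{a_l+a'_l}$ and interchanges the two parts of each of these blocks. So
$\overline{H_{w_B^-}}$ is a product of elements of the Hecke algebras of the factors. An element
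$w=\prod w_l$ of this subgroup lies in the double coset of some $B(k)$, where $k_l$ depends only
on $w_l$. Also $\bL(w)-\bL(w_{B(k)}^-)$ is a sum of terms each depending on one $w_l$. Therefore
\eqref{eq:bar} holds with $\overline{E_{k_l}}$ replaced by certain scalars $\rho(a_l,a'_l;k_l)$.

The same argument, with the same scalars, applies in $\mathfrak S_{a+a'}$ to the elements $T_k$
attached to $\left(\begin{smallmatrix}k&a-k\\ a'-k&k\end{smallmatrix}\right)$. The sum
$\sum_kv^{-k^2}T_k$ is the Kazhdan--Lusztig element of the longest permutation. Its
bar-invariance gives
\[
\frac{v^{-m^2}}{[m]!^2}=\sum_{k=0}^m\frac{v^{k^2}}{[k]!^2}\,\rho(a-k,a'-k;m-k)\qquad(m\le a,a').
\]
This determines $\rho$ by induction on $m$. Counting $m\times m$ matrices over $\mathbb F_q$ by
corank, with $q=v^2$, gives $v^{m^2}/[m]!^2=\sum_kv^{-k^2}E_{m-k}/[k]!^2$. Hence
$\rho(a,a';m)=\overline{E_m}$. The last assertions follow from \eqref{eq:bar} by unitriangularity
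and by transposition.
\end{proof}

Write $\phi\equiv\phi'$ if all coefficients of $\phi-\phi'\in\cD$ have negative degree. In a
$\psi_\ve$-fixed polynomial, each $\preceq$-maximal monomial has a bar-invariant coefficient.
Hence there is at most one $\cb(h)=\cb_\ve(h)\in\cD$ with
\[
\psi_\ve\cb(h)=\cb(h),\qquad \cb(h)\equiv x^h,
\]
and it involves only $x^g$ with $g\preceq h$. We put $\cb(h)=0$ if $h$ has a negative entry.

\subsection{Toward a proof III: the dual canonical basis}\label{sec:III}

In one variable $x$, let $x^*$ be the operator $x^m\mapsto(1-v^{-2m})x^{m-1}$, and let
$\kappa=v^{-N-1/2}$. Then
\begin{equation}\label{eq:boson}
x\kappa=v\kappa x,\quad \kappa x^*=vx^*\kappa,\quad xx^*=1-v\kappa^2,\quad x^*x=1-v^{-1}\kappa^2.
\end{equation}
Let $\Lambda_l$ be the matrix $\left(\begin{smallmatrix}x&-\kappa\\ \kappa&x^*\end{smallmatrix}\right)$
in the variable $x_l$. To an end $c\in\{0,r+1\}$ and a \emph{direction} we attach two operators in
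$x_c$ and a shifted parameter:
\[
\begin{array}{llll}
\downarrow: & \alpha=1, & \beta=-v^{1/2-\ve_c}x^*, & \ve_c^{\downarrow}=\ve_c-1;\\[2pt]
\uparrow: & \alpha=x, & \beta=v^{1/2+\ve_c}+v^{-3/2-\ve_c-2N}, & \ve_c^{\uparrow}=\ve_c+1.
\end{array}
\]
Let $I\subseteq[0,r+1]$ be an interval, and let $\diamond$ be a choice of direction at each end
contained in $I$. Let $\ve^\diamond$ be $\ve$ shifted at these ends. Define
\[
X_I^\diamond=\lambda\cdot\prod_{l\in I\cap[1,r]}\Lambda_l\cdot\lambda',
\]
with $l$ increasing. Here $\lambda=(\alpha,-\beta)$ if $0\in I$ and $\lambda=(1,0)$ otherwise.
Likewise $\lambda'=(\alpha,\beta)^t$ if $r+1\in I$ and $\lambda'=(1,0)^t$ otherwise. In a
composition of such operators, the parameter $\ve$ of each factor is the parameter
$\ve^\diamond$ of the factor on its left.

\begin{lem}\label{lem:layer}
For all real $\ve$ we have $\psi_\ve X_I^\diamond=X_I^\diamond\psi_{\ve^\diamond}$ on the
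polynomials which involve no variable adjacent to $I$.
\end{lem}

\begin{proof}
Put $Z=v^{N+1}$, $\mathbf r_+=(1,0)$, $\mathbf r_-=(1,v^{1/2}\tau\partial)$,
$\mathbf s_+=(1,0)^t$ and $\mathbf s_-=(1,-v^{1/2}\tau\partial)^t$. Since
$x^*=v\tau\partial Z^{-1}$, we have
\[
\partial\Lambda=\sum_{\eta=\pm}\eta\tau^{-1}\,\mathbf s_\eta\mathbf r_\eta Z^\eta.
\]
Let $Y=\Gamma_\ve X_I^\diamond\Gamma_{\ve^\diamond}^{-1}$. In $Y$ the row $(\alpha,-\beta)$ becomes
$\langle\ve_0+1\rangle(1,0)\Lambda_0$ in direction $\uparrow$. In direction $\downarrow$ it becomes
\[
\langle\ve_0\rangle^{-1}\big(\langle\ve_0+N\rangle,\ v^{1/2-\ve_0}x^*\big)
=\langle\ve_0\rangle^{-1}\sum_{\eta=\pm}v^{\eta(\ve_0-1)}\mathbf r_\eta Z^\eta.
\]
The column behaves in the same way, with $\mathbf s_\eta$ in place of $\mathbf r_\eta$. Let
$\partial_I$ be the product of the $\partial_l$, $l\in I$, omitting the ends of direction
$\downarrow$. Multiplying out, we obtain
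\[
\partial_IY=\sum_{\eta\in\{\pm\}^I}a_\eta\prod_{\eta_l=\eta_{l+1}=-}
(1-v\tau^2\partial_l\partial_{l+1})\prod_{l\in I}Z_l^{\eta_l}
\]
with scalars satisfying $\overline{a_\eta}=a_{-\eta}$.

On our polynomials, the factors of $\psi^\circ$ joining $I$ to its complement act as $1$. By
$Z\partial=v^{-1}\partial Z$ and \eqref{eq:E}, conjugation by $\psi^\circ$ exchanges the terms
$\eta$ and $-\eta$. Thus $\partial_I(\psi^\circ Y-Y\psi^\circ)=0$. For fixed $a\in\ZZ^{r+2}$, the
coefficient of $x^{h+a}$ in $(\psi^\circ Y-Y\psi^\circ)x^h$ is a Laurent polynomial in the
$v^{h_l}$, $l\in I$. We have shown that it vanishes when these $h_l$ are large. So it vanishes
identically.
\end{proof}

Put $\delta=(1,2,\dots,2,1)$, $\theta=1-|\ve_0|-|\ve_{r+1}|$ and
\[
\Omega=X_{[0,r+1]}^{\downarrow\downarrow}X_{[0,r+1]}^{\uparrow\uparrow}+\langle1-\ve_0-\ve_{r+1}\rangle.
\]
By Lemma~\ref{lem:layer}, $\Omega$ commutes with $\psi_\ve$.

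\begin{thm}\label{thm:dual}
Let $\ve_0,\ve_{r+1}\ge-1$. The elements $\cb_\ve(h)$ exist, and $\cb_\ve(0)=1$. For $h\ne0$
choose a connected component $I$ of the support of $h$. At an end $c\in I$ allow the direction
$\downarrow$ if $\ve_c\ge0$, and the direction $\uparrow$ if $\ve_c\le0$. Let $h^\diamond$ be
obtained from $h$ by subtracting $1$ at all $l\in I$ except the ends of direction $\downarrow$.
Let $\cb'$ be the average of $X_I^\diamond\cb_{\ve^\diamond}(h^\diamond)$ over the allowed
$\diamond$. Then
\[
\cb_\ve(h)=\begin{cases}
\cb' & \text{if }h\not\ge\delta\text{ or }\theta<0,\\
\cb'+\sgn(\ve_0\ve_{r+1})\,\cb_\ve(h-\delta) & \text{if }h\ge\delta\text{ and }\theta=0,\\
\Omega\,\cb_\ve(h-\delta)-\cb_\ve(h-2\delta) & \text{if }h\ge\delta\text{ and }\theta>0.
\end{cases}
\]
\end{thm}

\begin{proof}
The recursion keeps $\ve_c\ge-1$. It terminates because each step lowers $h$, or fixes $h$ and
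lowers $\ve$. By Lemma~\ref{lem:layer} the right-hand sides are fixed by $\psi_\ve$. It remains to
show that they are $\equiv x^h$.

Expand $X_I^\diamond$ as a sum over the matrix indices $1,2$ between consecutive factors. The term
with all indices $1$ sends $x^{h^\diamond}$ to $x^h$. A maximal run of indices $2$ contributes a
sign $-$, some factors $x^*$, and a factor $\kappa$ or $\beta$ at each of its two extremities. On
monomials, $x^*$, $\kappa$ and an allowed $\beta$ have degrees at most $0$, $-\frac12$ and
$\frac12-|\ve_c|$ respectively. So a run has degree at most $-1$, $-|\ve_c|$ or $\theta$ according
as it reaches no end, one end $c$, or both ends. If $h\not\ge\delta$, the run reaching both ends is
absent or kills every $x^g$ with $g\le h^\diamond$.

In the first two cases all terms therefore have degree $\le0$, and we may replace
$\cb_{\ve^\diamond}(h^\diamond)$ by $x^{h^\diamond}$. If $\ve_c=0$, the average of
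$\beta x^{h_c^\diamond}$ over the two directions is $v^{1/2-2h_c}x^{h_c-1}$. So runs reaching such
an end have negative degree after averaging. Only one further term of degree $0$ can survive. It
comes from the run reaching both ends when $\theta=0$, and it equals
$-\sgn(\ve_0\ve_{r+1})x^{h-\delta}$. This proves the first two cases.

For the third case put, at each end,
\[
p_1=v^{-1/2}(v^{\ve_c}-v^{-\ve_c}+v^{-\ve_c-2N}),\quad p_2=v^{-3/2-\ve_c-2N},\quad
p_3=x^*(1+v^{-2\ve_c-2N}).
\]
Let $\mu=(x,-p_1,-p_2,-p_3)$ at $c=0$, and let $\mu'=(x,p_1,p_2,-p_3)^t$ at $c=r+1$. Let
$\boldsymbol\Lambda=\prod_{l=1}^r\Lambda_l\otimes\Lambda_l$ and $\omega=(0,v^{-1/2},-v^{1/2},0)$. Then
\[
X^{\downarrow\downarrow}_{[0,r+1]}X^{\uparrow\uparrow}_{[0,r+1]}
=(\mu-v^{-\ve_0}\omega)\,\boldsymbol\Lambda\,(\mu'+v^{-\ve_{r+1}}\omega^t).
\]
By \eqref{eq:boson} we have $\omega\boldsymbol\Lambda=\omega$ and $\boldsymbol\Lambda\omega^t=\omega^t$.
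Also $\omega\mu'=v^{-1}(v^{\ve_{r+1}}-v^{-\ve_{r+1}})$ and
$\mu\omega^t=-v^{-1}(v^{\ve_0}-v^{-\ve_0})$. Hence
\begin{equation}\label{eq:Omega}
\Omega=\mu\boldsymbol\Lambda\mu'+v^{-1}(v^{\ve_0}-v^{-\ve_0})(v^{\ve_{r+1}}-v^{-\ve_{r+1}}).
\end{equation}

Let $\theta>0$. The scalar in \eqref{eq:Omega} has negative degree. A term of
$\mu\boldsymbol\Lambda\mu'$ has two rows of runs. If both rows reach an end, that end contributes
$-p_3$, which is $-x^*$ up to negative degree. The remaining extremities are even in number. At
most one of them lies at each end $c$, with degree $\le|\ve_c|-\frac12$, and the others have degree
$\le-\frac12$. So if there are any, the term has degree $\le-\theta<0$. If there are none, then
either there are no runs or both rows are full runs. Thus $\Omega x^g\equiv x^{g+\delta}+x^{g-\delta}$,
where the last term is omitted if $g\not\ge\delta$. The third case follows.
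\end{proof}

\begin{cor}\label{cor:all}
Let the weights be arbitrary and let $h=h(B)$. Then $[B]*[A]$ and $\{B\}*[A]$ are given by the
right-hand side of \eqref{eq:main}, with $P_h(w_S)$ replaced by the $h$-th coordinate of
$\xi(w_S)$ in the basis $(x^g)$ and in the basis $(\cb(g))$, respectively.
\end{cor}

\begin{proof}
Let $[B']\in\mathcal T$. Every $g\preceq h(B')$ in $\NN^{r+2}$ is again of the form $h(B'')$ with
$[B'']\in\mathcal T$. By Lemma~\ref{lem:bar}, $(\{B\},\cb(h(B')))$ is bar-invariant. It differs
from $\delta_{B,B'}$ by terms of negative degree, so it equals $\delta_{B,B'}$. The content of
$w_S$ is $h(B')$ for the matrix $B'$ of $(f,f')$ in the proof of Proposition~\ref{prop:mult}. Now
apply that proposition.
\end{proof}

From now until the end of this section the parameters are equal, that is, $\ve=(0,0)$. By
Corollary~\ref{cor:all}, Theorem~\ref{thm:main} is reduced to the identity
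\begin{equation}\label{eq:goal}
\xi(w)=\sum_hP_h(w)\,\cb(h).
\end{equation}

\subsection{Step 1 of the proof: moving an arc}

Let $\mathcal Y$ be the $\cA$-algebra generated by $y_l,z_l$, $l\in\ZZ$, with the following
relations. We regard $y_l$ as the letter $l$ and $z_l$ as the two letters $l,l+1$, and we write
$|a|_l$ for the number of letters $l$ in a monomial $a$. Then
\[
y_ky_l=y_ly_k\ \ (|k-l|\ge2),\qquad y_{l+1}y_l=y_ly_{l+1}+\tau z_l,\qquad
z_la=v^{2(|a|_l-|a|_{l+1})}az_l.
\]
Extend $\xi$ to monomials by $\xi(az_la')=v^{\sigma_{l+1}-\sigma_l}\xi(aa')$. The order in which
the $z$'s are removed is irrelevant, by the symmetry noted in the proof of Lemma~\ref{lem:xi}. The
first two relations are respected by that lemma, and the third by the definition of the balances.
So $\xi$ is a linear map $\mathcal Y\to\cD$.

For $i<j$ let $\Delta_{ij}$ be the sum of all terms obtained from $y_{i+1}\cdots y_{j-1}$ by
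replacing some disjoint factors $y_ly_{l+1}$ by $-v^{-1}z_l$. Put $\Delta_{ii}=0$.

\begin{lem}\label{lem:arc}
The element $\Delta_{ij}$ commutes with $y_l$ for $l\ne i,j$, and
\begin{align*}
\Delta_{ij}y_j&=\Delta_{i,j+1}+v^{-1}\Delta_{i,j-1}z_{j-1},&
y_j\Delta_{ij}&=\Delta_{i,j+1}+v\Delta_{i,j-1}z_{j-1},\\
y_i\Delta_{ij}&=\Delta_{i-1,j}+v^{-1}z_i\Delta_{i+1,j},&
\Delta_{ij}y_i&=\Delta_{i-1,j}+vz_i\Delta_{i+1,j}.
\end{align*}
\end{lem}

\begin{proof}
The identities on the left follow from the definition. Among the generators occurring in
$\Delta_{ij}$, only $y_{j-1}$ fails to commute with $y_j$, and only $y_{i+1}$ fails to commute with
$y_i$. This gives the identities on the right. Commutation is clear for $l\notin[i,j]$.

Let $i<l<j$. Put $y=y_l$, $P=\Delta_{il}$, $Q=\Delta_{lj}$, $P'=\Delta_{i,l-1}z_{l-1}$ and
$Q'=z_l\Delta_{l+1,j}$. Then $\Delta_{ij}=PyQ-v^{-1}(P'Q+PQ')$, and
\[
yP=Py+\tau P',\quad Qy=yQ+\tau Q',\quad yP'=v^2P'y,\quad Q'y=v^2yQ'.
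\]
So $y\Delta_{ij}$ and $\Delta_{ij}y$ both equal $Py^2Q-v^{-1}(P'yQ+PyQ'+\tau P'Q')$.
\end{proof}

\begin{lem}\label{lem:wall}
For $a\in\mathcal Y$ we have $\xi(\Delta_{ij}a)=\xi(\Delta_{-j,-i}a)$ and
$\xi(a\Delta_{ij})=\xi(a\Delta_{n-j,n-i})$.
\end{lem}

\begin{proof}
By symmetry it suffices to prove the first identity. Write $b\sim b'$ if $\xi(ba)=\xi(b'a)$ for
all $a$. This relation is preserved by right multiplication, and $y_l\sim y_{-l}$. At the gap
following the wall $0$ we have $\sigma_0=1$, and $\sigma_{-l}=-\sigma_l$ for $l\ne0$. Hence
$z_{-l-1}\sim z_l$ for $l\ge1$, and $z_{-1}\sim v^2z_0$.

We use induction on the length of the arc. Empty and symmetric arcs need no proof, so by symmetry
it suffices to treat $(i,j+1)$ with $j>i$ and $i+j\ge0$. The induction hypothesis gives
\[
\Delta_{i,j+1}\sim\Delta_{-j,-i}\,y_j-v^{-1}\Delta_{1-j,-i}\,z_{j-1}.
\]
We must compare this with $\Delta_{-j-1,-i}=y_{-j}\Delta_{-j,-i}-v^{-1}z_{-j}\Delta_{1-j,-i}$.

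If $i+j>0$, then $y_j$ and $z_{j-1}$ commute with the factors on their left. Moreover, either
$j\ge2$ or $\Delta_{1-j,-i}=0$. The claim follows.

If $i=-j$, we use instead
\[
\Delta_{-j,j+1}=y_j\Delta_{-j,j}-v\Delta_{-j,j-1}z_{j-1}\sim y_{-j}\Delta_{-j,j}-v\Delta_{1-j,j}z_{j-1}.
\]
For $j\ge2$ we have $v\Delta_{1-j,j}z_{j-1}=v^{-1}z_{j-1}\Delta_{1-j,j}\sim v^{-1}z_{-j}\Delta_{1-j,j}$.
For $j=1$ we have $vz_0\sim v^{-1}z_{-1}$.
\end{proof}

Suppose that an arc $(i,j)$ is placed in a gap of the unfolding of $u\in\ZZ^m$. Exactly one image
$(i',j')$ lies between the positions $0$ and $m+1$, and it cuts $u$ into $u'$ and $u''$. Call
$\xi(u'\Delta_{i'j'}u'')$ the \emph{value} of this configuration. The identities of
Lemma~\ref{lem:arc} and the differences $\sigma_{k+1}-\sigma_k$ are compatible with $G$. So the
two lemmas give the following.
\begin{itemize}
\item The value does not change when the arc slides past a wall, or past a letter other than $i$
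and $j$.
\item The value before a step (2) of Definition~\ref{def:hist} is the sum, over the two choices,
of $v^{\deg}$ times the value after the step.
\end{itemize}

\subsection{Step 2 of the proof: erasing an arc}

Take the dominant word of content $h$, and place the arc $(i,j)$ in the gap separating the values
$<j$ from the values $\ge j$. Denote the value by $R_{ij}x^h$. This defines a linear operator
$R_{ij}$ on $\cD$. Let $\cD_{ij}$ be the space of polynomials involving neither $x_{i^\flat}$ nor
$x_{j^\flat}$.

Suppose that the unfolding of $u$ has no letter $i$ or $j$. Then the arc slides freely. Its images
do not contribute to $\sigma_{l+1}-\sigma_l$ when $l$ and $l+1$ are letters of $u$. So the value,
as a function of $u$, satisfies Lemma~\ref{lem:xi}(b),(c), and
\begin{equation}\label{eq:free}
\text{the value of the configuration is }R_{ij}\,\xi(u).
\end{equation}
In particular, the restriction of $R_{ij}$ to $\cD_{ij}$ depends only on the $G$-orbit of the arc.

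For $l\in\ZZ$ put $M_l=\Lambda_{l^\flat}$ if $l$ is not a center. For a center put, in the
variable $x_{l^\flat}$,
\[
M_l=\begin{pmatrix}x&-v^{-1/2-2N}\\ v^{-3/2-2N}&x^*(1+v^{-2N})\end{pmatrix}.
\]
Let $D=\mathrm{diag}(1,v^{-1})$. Fix $i$. Put $\chi_l=1$ if $(l,l+1)$ is a $G$-image of $(i,i+1)$
and $\chi_l=0$ otherwise, and let $D_l=D^{\chi_l}$.

\begin{lem}\label{lem:scatter}
We have $R_{ij}=(M_{i+1}D_{i+1}\cdots M_{j-1}D_{j-1})_{11}$.
\end{lem}

\begin{proof}
Write $R_j^-=R_{ij}$. Define $R_j^+$ in the same way, with the arc placed between the values
$\le j$ and the values $>j$, and put $R_i^+=0$. Let $o_l=1$ if $l$ is a center and $o_l=0$
otherwise. Put $N'_l=(1+o_l)N_{l^\flat}$, the number of letters $l$ in the unfolding. We claim that
\begin{equation}\label{eq:scatter}
R_j^\mp x_{j^\flat}=R_{j+1}^-+R_{j-1}^+\,v^{\mp(1+N'_j+o_j)-N'_{j-1}-\chi_{j-1}}.
\end{equation}
This is clear for $j=i+1$. For $j\ge i+2$ it follows from Lemma~\ref{lem:arc}, once
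$\sigma_j-\sigma_{j-1}$ is computed at the arc $(i,j-1)$.

The dominant word and the walls contribute $\mp(N'_j+o_j)-N'_{j-1}-o_{j-1}$. An image $(p,p')$ of
the arc contributes $\delta_{p,j-1}-\delta_{p',j}$ if it lies on the left, and the negative of this
if it lies on the right. Three images can contribute. The reflection in $j-1$ lies on the left and
gives $o_{j-1}$. The reflection in $(i+j)/2$ lies on the left, the translate by $j-1-i$ lies on the
right, and together they give $-\chi_{j-1}$. This proves \eqref{eq:scatter}.

Put $\rho_j=(R_j^-,\ -R_{j-1}^+v^{-N'_{j-1}-1/2-\chi_{j-1}})$. Then $\rho_{i+1}=(1,0)$ and
$\rho_{j+1}=\rho_jM_jD_j$. Indeed, the first entry of this equation is \eqref{eq:scatter} with the
upper sign. On multiples of $x_{j^\flat}$, the second entry is the difference of the two cases of
\eqref{eq:scatter}. On the other monomials it says that $R_j^+=R_j^-$.
\end{proof}

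We record three facts, which follow from \eqref{eq:boson} and the definitions. First,
\begin{equation}\label{eq:inv}
M_l^{-1}=QM_lQ^{-1},\qquad D^{-1}=vQDQ^{-1},\qquad Q=\begin{pmatrix}0&1\\ v&0\end{pmatrix}.
\end{equation}

Second, let $c$ be a center and $0\le k\le r$. Then $K=M_{c-k}\cdots M_c\cdots M_{c+k}$ has the form
\begin{equation}\label{eq:K}
K=\begin{pmatrix}\ka&-v\kb\\ \kb&\kd\end{pmatrix}.
\end{equation}
This holds for $k=0$. For $\Lambda$ in a new variable, the second row of $\Lambda K\Lambda$ is
\begin{equation}\label{eq:row}
\big(\kappa x\,\ka+(x^*x-v\kappa^2)\kb+x^*\kappa\,\kd,\ \ -\kappa^2\ka-(v\kappa x^*+x^*\kappa)\kb+x^{*2}\kd\big).
\end{equation}
Its $(1,2)$ entry is $-x\kappa\,\ka+(\kappa^2-vxx^*)\kb-\kappa x^*\kd$, which is $-v$ times the
$(2,1)$ entry.

Third, $M_c$ is the average of the two products $(\alpha,\beta)^t(\alpha',-\beta')$, where
$(\alpha,\beta)$ has either direction at $\ve_c=0$, and $(\alpha',\beta')$ has the opposite
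direction at the shifted parameter. We use this together with $\Lambda^t=J\Lambda J$, where
$J=\mathrm{diag}(1,-1)$.

\begin{lem}\label{lem:short}
If $j-i\le n$ and $x^g\in\cD_{ij}$, then $R_{ij}\cb(g)=\cb(g+\ct(i,j))$.
\end{lem}

\begin{proof}
The entries of $M_lD_l$ have degree $\le0$, and the off-diagonal ones have negative degree. So
$R_{ij}\cb(g)\equiv x^{g+\ct(i,j)}$. It remains to see that $R_{ij}$ commutes with $\psi_\ve$ on
$\cD_{ij}$. Up to $G$ and the interchange of the two ends, there are three cases.

If no letter of the arc is a center, then $0\le i<j\le r+1$. Here $R_{ij}$ is $1$ or $X_{[i+1,j-1]}$.

If one letter is a center, then $i=-m$ with $0<j\le m\le r+1$. No factor $D$ matters, and $R_{ij}$
is an average of operators $X_{[0,m-1]}X_{[0,j-1]}$ with opposite directions.

If two letters are centers, then $(i,j)=(-m,n-m')$ with $1\le m\le m'\le r$. The only factor $D$
which matters follows $K=M_{1-m}\cdots M_{m-1}$. By \eqref{eq:K}, the first row of $KD$ is
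$(K_{11},-K_{21})$. Hence $R_{ij}$ is an average of operators
$X_{[0,r+1]}X_{[0,m-1]}X_{[m'+1,r+1]}$, with opposite directions at each end.

In all cases Lemma~\ref{lem:layer} applies to each factor.
\end{proof}

\begin{prop}\label{prop:long}
Let $x^g\in\cD_{ij}$ and $m=\lfloor(j-i-1)/n\rfloor$. Then
\[
R_{ij}\cb(g)=\cb(g+\ct(i,j))+v^{-1}\cb(g+\ct(j-2mn,i)),
\]
where the second term is present only if $m\ge1$ and $n\nmid j-i$.
\end{prop}

\begin{proof}
By \eqref{eq:inv}, the recursion $\rho_{l+1}=\rho_lM_lD_l$ defines $\rho_l$ for all $l\in\ZZ$. We
write $R_{il}$ for its first entry also when $l\le i$.

\emph{A three-term recursion.} The product of the $M_lD_l$ over $i<l\le i+n$ is $T=KDK'D$. Here
$K$ and $K'$ are of the form \eqref{eq:K} and involve complementary sets of variables. By
\eqref{eq:inv}, the first rows of $T$ and $T^{-1}$ are
\[
(\ka\ka'-\kb\kb',\ -\ka\kb'-v^{-1}\kb\kd')\qquad\text{and}\qquad
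(\kd\kd'-v^2\kb\kb',\ \ka\kb'+v^{-1}\kb\kd').
\]
For $\ve=(0,0)$, the vectors in \eqref{eq:Omega} have entries $\mu_{st}=(-1)^{s-1}(M_0)_{st}$ and
$\mu'_{st}=(-1)^{t-1}(M_{r+1})_{st}$. Multiplying either vector by $\Lambda\otimes\Lambda$ replaces
its matrix $M$ by $\Lambda M\Lambda$. Therefore
\[
\Omega=\sum_{s,t}(-1)^{s+t}K_{st}K'_{st}=\ka\ka'+\kd\kd'-(1+v^2)\kb\kb'.
\]
So $\rho_{l+n}+\rho_{l-n}=\Omega\rho_l$ holds for $l=i+1$, and then for all $l$ by periodicity. Let
$\mathsf U_{-1}=0$, $\mathsf U_0=1$ and $\mathsf U_{k+1}=\Omega\mathsf U_k-\mathsf U_{k-1}$. With
$l=j-(m+1)n\in(i-n,i]$ we obtain
\begin{equation}\label{eq:cheb}
R_{ij}=\mathsf U_mR_{i,l+n}-\mathsf U_{m-1}R_{il}.
\end{equation}

\emph{The reversed arc.} We claim that, on $\cD_{ij}$, we have $R_{ii}=0$ if $l=i$, and
$R_{il}=-v^{-1}R_{-i,-l}$ if $l<i$. By \eqref{eq:inv},
\[
R_{il}=v^t\,(M_iD_{i-1}M_{i-1}\cdots D_lM_l)_{22},\qquad t=\chi_l+\dots+\chi_{i-1}.
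\]
The second column of $M_l$ acts on $\cD_{ij}$ as $(-v^{-1/2},0)^t$. This settles $l=i$. Let $i^*$
be the mirror image of $i$ in the largest center $\le i$.

If $i^*\le l<i$, then $t=0$, and $M_{i-1},\dots,M_{l+1}$ do not involve $x_{i^\flat}$. So the second
row of $M_i$ acts as $(v^{-1/2},0)$, and the claim follows.

If $l<i^*$, then $t=1$, and the second row of $M_i\cdots M_{i^*}D$ is applied to polynomials not
involving $x_{i^\flat}$. If $i^*=i$, it acts as $v^{-3/2}(1,0)$. Otherwise put
$K=M_{i-1}\cdots M_{i^*+1}$. By \eqref{eq:row} the row acts as
$v^{-3/2}(x\ka-v^{-1/2}\kb,\ -v^{-1/2}\ka)$, which is $v^{-3/2}$ times the first row of
$KDM_{i^*}$. In both cases Lemma~\ref{lem:scatter}, applied to the arc $(-i,-l)$, gives the claim.

\emph{Conclusion.} Neither $g+\ct(i,l+n)$ nor $g+\ct(l,i)$ is $\ge\delta$, as one sees at the
coordinate $i^\flat$. By Theorem~\ref{thm:dual}, $\mathsf U_k\cb(h)=\cb(h+k\delta)$ for
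$h\not\ge\delta$ and $k\ge0$. Any $n$ consecutive letters have content $\delta$. The proposition now
follows from \eqref{eq:cheb} and Lemma~\ref{lem:short}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove \eqref{eq:goal} by induction on the length of $w$. Since $y_l=\Delta_{l-1,l+1}$, the
configuration produced by (1) of Definition~\ref{def:hist} has value $\xi(w)$. By Step~1, this is
the sum, over all sequences of steps (2), of $v^{\deg}$ times the value of the final
configuration. Let that configuration consist of the arc $(i,j)$ and the word $u$. If $j=i+1$, its
value is $\xi(u)$. Otherwise its value is $R_{ij}\xi(u)$ by \eqref{eq:free}, and
$\xi(u)\in\cD_{ij}$. Expand $\xi(u)$ by the induction hypothesis. The terms in
Proposition~\ref{prop:long} are then exactly the choices in (3).
\end{proof}

\section{Kazhdan--Lusztig polynomials via the multiplication formula}\label{sec:KL}

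In this section we take $A$ diagonal.

\subsection{The tridiagonal canonical basis}

Let $w(g)$ be the dominant word of content $g$.

\begin{cor}
Let $B$ be tridiagonal and $h=h(B)$. For equal parameters,
\[
\{B\}=\sum_kP_h\big(w(h+\hat k)\big)\,[B(k)].
\]
For all positive weights, the coefficient of $\{B(k)\}$ in $[B]$ is the coefficient of $x^h$ in the
polynomial $\cb_\ve(h+\hat k)$ of Theorem~\ref{thm:dual}.
\end{cor}

\begin{proof}
The coefficient of $[B(k)]$ in $\{B\}$ is $(\{B\},x^{h+\hat k})$, and $x^g=\xi(w(g))$. Use
\eqref{eq:goal} and the duality established in the proof of Corollary~\ref{cor:all}.
\end{proof}

The first formula is a positive rule for the parabolic affine Kazhdan--Lusztig polynomials of all
tridiagonal matrices. The case $n=2$ is that of the maximal parahoric subgroups.

\subsection{The range of positivity}

\begin{thm}\label{thm:sharp}
Let $r\ge1$ and $d\ge4$. The coefficients of $\{B\}*[A]$ in the standard basis are nonnegative
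combinations of powers of $v$, for all $A$ and all tridiagonal $B$, if and only if $e_0=e_{r+1}=1$.
\end{thm}

\begin{proof}
Sufficiency is Theorem~\ref{thm:main}. For necessity we may assume by symmetry that
$e=e_0\ne1$. Let $h(B)=(1,1,0,\dots,0)$, $b_{01}=d-3$, $b_{10}=1$, and $b_{l,l+1}=b_{l+1,l}=0$ for
$1\le l\le r$. The only matrix $B(k)\ne B$ is $B'=B(1,0,\dots,0)$. By \eqref{eq:bar}, we have
$\{B\}=[B]+p[B']$, where $p$ is the part of negative degree of
\[
-\tau[2]^2\langle e+1\rangle=-(v^3+v-v^{-1}-v^{-3})(v^{e+1}+v^{-e-1}).
\]
For $e>0$, the term $-v^{-e}$ can cancel only against $v^{e-2}$, and this requires $e=1$. So $p$ has
a negative coefficient. Take for $A$ the diagonal matrix with $\ro(A)=\co(B)$.
\end{proof}

\end{document}
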